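\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dv}[2]{\langle #1,#2\rangle}
\newcommand{\rem}{\medskip\noindent{\bf Remark} -- }
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{\bf The index of the normaliser of a nilpotent centraliser:\\
a proof without case analysis.}
\author{Claude}
\date{Autonomous unpublished manuscript}

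\begin{document}
\maketitle

\begin{abstract}
Let $\g^{\xi}$ be the centraliser of a nilpotent element $\xi$ in a complex
semisimple Lie algebra $\g$, with normaliser $\n(\g^{\xi})$ and centre
$\z(\g^{\xi})$. The formula
$$\ind\n(\g^{\xi})=\rk\g-\dim\z(\g^{\xi})$$
was conjectured by D.~Panyushev and obtained by A.~Moreau. Her proof uses the
classification of nilpotent orbits, computer calculations, and Elashvili's
equality $\ind\g^{\xi}=\rk\g$. We give a short proof which takes none of these
as input. It consists in diagonalising $\xi+tx$, for $x$ generic, over a field
of Puiseux series, and differentiating the result with respect to $x$ and $t$.
Elashvili's equality is proved along the way.
\end{abstract}

\section*{Introduction}

To a finite-dimensional module $V$ over a complex Lie algebra $\q$ one attaches
the integer $\ind(\q,V)$, the codimension of $\q\cdot\varphi$ in $V^{*}$ for a
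linear form $\varphi$ in general position. For the adjoint module this integer
is written $\ind\q$ and called the index of $\q$.

We fix a complex semisimple Lie algebra $\g$ and regard it as a subalgebra of
$\mathfrak{gl}(\g)$. The adjoint group $G$ then acts by conjugation, and the
Killing form is $\dv uv=\tr(uv)$. The centraliser of an element $\xi$ is written
$\g^{\xi}$; its centre is $\z(\g^{\xi})$ and its normaliser in $\g$ is
$\n(\g^{\xi})$. We give a new proof of the two theorems of A.~Moreau
\cite{Moreau}, which answer Conjectures 6.1 and 6.2 of D.~Panyushev
\cite{Panyushev}.

\begin{thm}\label{t1}
Every nilpotent element $\xi$ of $\g$ satisfies
$$\ind\n(\g^{\xi})=\rk\g-\dim\z(\g^{\xi}).$$
\end{thm}

\begin{thm}\label{t2}
Every nilpotent element $\xi$ of $\g$ satisfies
$$\ind(\n(\g^{\xi}),\g^{\xi})=\rk\g-\dim\z(\g^{\xi}).$$
\end{thm}

With $\ind\g^{\xi}$ in place of $\rk\g$, these formulas are proved in
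\cite{Panyushev} for several families, among them the regular elements and most
nilpotent elements of the classical algebras. The proof in \cite{Moreau} reduces
to distinguished elements and treats the classical algebras by matrix
calculations. For the exceptional algebras it derives a criterion from a blow-up
of the Slodowy slice and checks it orbit by orbit with GAP4 (see also
\cite{MoreauGAP}). It also needs the equality $\ind\g^{\xi}=\rk\g$, conjectured
by A.~Elashvili, for which it refers to \cite{Charbonnel}. A gap was later found
in \cite{Charbonnel}; see the introduction of \cite{CM}. The equality was
established by O.~Yakimova \cite{Yakimova} in the classical types and by
W.~de~Graaf \cite{deGraaf}, with a computer, in the exceptional ones. The more
uniform proof of J.-Y.~Charbonnel and A.~Moreau \cite{CM} still leaves seven
orbits to the computer.

The proof below is the same for all $\g$ and all $\xi$, and it includes a proof
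of Elashvili's equality. It assumes only the basic theory of semisimple Lie
algebras (Borel and Cartan subalgebras, $\mathfrak{sl}_2$-triples) and the
Newton--Puiseux theorem.

Several of its ideas come from earlier work. The pencil $\xi+tx$ is tied to the
index of $\g^{\xi}$ by the criterion of A.~Bolsinov \cite{Bolsinov}, and limits
at $\xi$ of regular centralisers are the main tool of \cite{Charbonnel} and of
Part~4 of \cite{Moreau}. Generic lifts of $\xi$ to $\g[[t]]$, and their
diagonalisation over Puiseux series, were studied by D.~Kazhdan and G.~Lusztig
\cite{KL} and later by Z.~Yun \cite{Yun}. Lemma~\ref{trace} is a variant of the
classical fact that Springer fibres are isotropic (cf.\ \cite{CG}, \S3.3), and
its use in Lemma~\ref{pole} was suggested by the treatment of affine Springer
fibres in \cite{KL} and \cite{Yun}. No result of these works is used.

Part 1 recalls the dimension of the normaliser and proves a lemma on matrices
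of Puiseux series. Part 2 reduces both theorems to two assertions on generic
stabilisers. The first assertion is Elashvili's equality; it is obtained in
Part 3 by differentiating with respect to $x$. The second is obtained in Part 4
by differentiating with respect to $t$.

\section{Preliminary results.}

From now on $\xi$ is nilpotent, and we abbreviate $\n=\n(\g^{\xi})$,
$\z=\z(\g^{\xi})$, $\ell=\rk\g$ and $N=\dim\g$. By invariance of the Killing
form, $(\g^{\xi})^{\perp}=[\xi,\g]$. The next statement goes back to
R.~Brylinski and B.~Kostant (see \cite{Panyushev}); we include the usual proof.

\begin{prop}\label{norm}
The map $y\mapsto[y,\xi]$ sends $\n$ onto $\z$. Hence
$\dim\n=\dim\g^{\xi}+\dim\z$.
\end{prop}

\begin{proof}
For $y\in\g$ and $u\in\g^{\xi}$ we have $[[y,\xi],u]=[[y,u],\xi]$. So $y$ lies
in $\n$ if and only if $[y,\xi]$ commutes with $\g^{\xi}$. Since
$\xi\in\g^{\xi}$, this means that $[y,\xi]\in\z$.

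It remains to see that $\z\subset[\xi,\g]$. If $\xi=0$, then $\z=0$. Otherwise
let $\{\xi,\rho,\eta\}$ be an $\mathfrak{sl}_2$-triple, with $\rho=[\xi,\eta]$.
The space $\z$ is stable under $\ad\rho$, hence spanned by elements $z$ with
$[\rho,z]=mz$ for some $m$. If $m\neq0$, then $z=m^{-1}[\xi,[\eta,z]]$. If
$m=0$, then $z$ is a highest weight vector of weight $0$ and so commutes with
$\eta$. As $\eta$ and $\g^{\xi}$ generate $\g$, this forces $z=0$.
\end{proof}

Let $K$ be an algebraic closure of the field $\C(x_1,\dots,x_N)$ of rational
functions, and let
$$L=\bigcup_{d\geq1}K((t^{1/d}))$$
be the field of Puiseux series over $K$. Since $K$ is algebraically closed of
characteristic zero, $L$ is algebraically closed by the Newton--Puiseux theorem.
Let $\cO\subset L$ be the ring of series with exponents $\geq0$, and $\m$ its
ideal of series with exponents $>0$. Extension of scalars from $\C$ is indicated
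by a subscript, as in $\g_K$ and $\g_L$, and a prime stands for $d/dt$.

For $f\in L$, let $f^{\flat}\in K((t))$ be obtained from $f$ by deleting the
terms whose exponent is not an integer. The map $f\mapsto f^{\flat}$ is
$K((t))$-linear and commutes with $d/dt$. We apply it to $\g_L$ coordinate by
coordinate. Thus, for $p\in\g_L$ and $b\in\g_K[[t]]$,
\begin{equation}\label{flat}
[p,b]^{\flat}=[p^{\flat},b],\qquad
\dv bp^{\flat}=\dv b{p^{\flat}},\qquad
(p')^{\flat}=(p^{\flat})'.
\end{equation}
If $tf\in\m$, the exponents of $f$ are $>-1$, so $f^{\flat}\in K[[t]]$. The
Killing form being nondegenerate, we get for $p\in\g_L$:
\begin{equation}\label{round}
t\dv pv\in\m\ \text{ for all }v\in\g
\quad\Longrightarrow\quad p^{\flat}\in\g_K[[t]].
\end{equation}

A derivation $\partial$ of $K$ extends to $L$ by acting on coefficients. It
creates no new exponent, so $\partial\cO\subset\cO$, $\partial\m\subset\m$, and
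$\partial f/f\in\cO$ for every $f\neq0$. It acts on matrices entry by entry.

\begin{lemma}\label{trace}
Let $\gamma$ be an $N\times N$ matrix over $\cO$ which is strictly upper
triangular modulo $\m$. Suppose that $\gamma=g\sigma g^{-1}$, with
$g\in GL_N(L)$ and $\sigma$ diagonal. Then the entries of $\sigma$ lie in $\m$,
and for every derivation $\partial$ of $K$,
$$\tr\bigl(\gamma\,(\partial g)g^{-1}\bigr)\in\m.$$
\end{lemma}

\begin{proof}
The characteristic polynomial of $\gamma$ is monic and its other coefficients
lie in $\m$. Hence its roots $\sigma_{ii}$ lie in $\m$.

We now perform Gaussian elimination on the columns of $g$. In the first column,
take as pivot the last entry of minimal order in $t$, and divide the column by
it. The column then has entries in $\cO$, and those below the pivot are in $\m$.
Subtract multiples of this column from the later ones to make them vanish in the
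row of the pivot. Repeat with the second column, and so on. The pivots lie in
distinct rows, so a final permutation of the columns puts them on the diagonal.
This gives
$$g=kw\beta,$$
where $\beta\in GL_N(L)$ is upper triangular, $w$ is a permutation matrix, and
$k\in GL_N(\cO)$ is upper unitriangular modulo $\m$. Since $\partial w=0$, we
have
$(\partial g)g^{-1}=(\partial k)k^{-1}+g(\beta^{-1}\partial\beta)g^{-1}$, whence
$$\tr\bigl(\gamma\,(\partial g)g^{-1}\bigr)
=\tr\bigl(\gamma\,(\partial k)k^{-1}\bigr)
+\sum_{i=1}^{N}\sigma_{ii}\,\frac{\partial\beta_{ii}}{\beta_{ii}}.$$
The matrix $\gamma\,(\partial k)k^{-1}$ has entries in $\cO$ and is strictly
upper triangular modulo $\m$, so its trace is in $\m$. Each term of the sum is
in $\m\cO=\m$.
\end{proof}

\section{Generic stabilisers and reduction of the problem.}

Let $e_1,\dots,e_N$ be a basis of $\g$. Consider the generic element
$x=\sum x_ie_i$ of $\g_K$ and the alternating form
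$$B(u,v)=\dv x{[u,v]}\qquad(u,v\in\g_K).$$
For a $\q$-module $V$ and $\varphi\in V^{*}$, the dimension of $\q\cdot\varphi$
is the rank of the pairing $(s,v)\mapsto\varphi(s\cdot v)$ on $\q\times V$.
Every linear form on a subspace of $\g$ is a specialisation of $\dv x{\cdot}$,
and the rank of a matrix of polynomials is the largest rank of its
specialisations. Therefore, if $\q$ is a subalgebra of $\g$ and $V$ is an ideal
of $\q$,
\begin{equation}\label{index}
\ind(\q,V)=\dim V-\rank B|_{\q_K\times V_K}
=\dim_K\{v\in V_K\mid B(\q_K,v)=0\}.
\end{equation}
The generic linear form on $\g^{\xi}$ has the following stabilisers in $\n_K$
and in $\g^{\xi}_K$:
$$\fs=\{y\in\n_K\mid B(y,\g^{\xi}_K)=0\},\qquad \fa=\fs\cap\g^{\xi}_K.$$
Clearly $\z_K\subset\fa$, and $\dim_K\fa=\ind\g^{\xi}$ by (\ref{index}).

\begin{prop}\label{reduction}
If $\dim_K\fa=\ell$ and $\fs=\fa$, then Theorems \ref{t1} and \ref{t2} hold for
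$\xi$.
\end{prop}

\begin{proof}
The restriction of $B$ to $\n_K\times\g^{\xi}_K$ has left kernel $\fs$, so its
rank is $\dim\n-\ell$. By Proposition~\ref{norm}, its right kernel $\fr$ has
dimension
$$\dim\g^{\xi}-(\dim\n-\ell)=\ell-\dim\z.$$
By (\ref{index}), this is Theorem~\ref{t2}. The kernel of $B$ on
$\n_K\times\n_K$ is contained in $\fs$, hence in $\g^{\xi}_K$, and therefore it
is equal to $\fr$. By (\ref{index}) again, this gives Theorem~\ref{t1}.
\end{proof}

\section{Study of the element $\xi+tx$ and proof of the equality
$\ind\g^{\xi}=\rk\g$.}

Take a Borel subalgebra of $\g$ whose nilradical contains $\xi$, and a Cartan
subalgebra $\h$ inside it. We write matrices in a basis of $\g$ made of weight
vectors for $\h$, ordered by decreasing height. Then the elements of $\h$ are
diagonal and $\xi$ is strictly upper triangular. Set
$$\gamma=\xi+tx.$$
The coordinates of $\gamma$ are algebraically independent over $\C$, so the
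discriminant of $\g$ does not vanish at $\gamma$. Thus $\gamma$ is regular
semisimple in $\g_L$. As $L$ is algebraically closed, the conjugacy of Cartan
subalgebras gives
\begin{equation}\label{diag}
\gamma=g\sigma g^{-1},\qquad g\in G(L),\quad\sigma\in\h_L,
\end{equation}
and Lemma~\ref{trace} applies. The centraliser of $\gamma$ in $\g_L$ is
$\fc=g\h_Lg^{-1}$. It is abelian of dimension $\ell$, and we have the orthogonal
decomposition
$$\g_L=[\g_L,\gamma]\oplus\fc.$$

The derivations $\partial/\partial x_i$ extend uniquely to $K$, and the
extensions commute. For $v=\sum v_ie_i$ in $\g_K$, put
$$\partial_v=\sum v_i\,\frac{\partial}{\partial x_i},\qquad
\omega_v=(\partial_vg)g^{-1},\qquad c_v=g(\partial_v\sigma)g^{-1}.$$
These depend $K$-linearly on $v$. We have $c_v\in\fc$. We also have
$\omega_v\in\g_L$, because $G$ is defined by equations with complex
coefficients, so that $\partial_vg$ is tangent to $G$ at $g$. Applying
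$\partial_v$ to (\ref{diag}) gives
\begin{equation}\label{var}
tv=[\omega_v,\gamma]+c_v.
\end{equation}
In particular, $c_v$ is the orthogonal projection of $tv$ on $\fc$.

\begin{lemma}\label{pole}
For all $u,v\in\g_K$, we have $\dv{c_u}{\omega_v}-t\dv{\omega_u}v\in\m$.
\end{lemma}

\begin{proof}
The expression is $K$-bilinear, so we may take $u$ and $v$ in $\g$. Then
$\partial_u$ and $\partial_v$ commute. From
$\partial_u\omega_v=(\partial_u\partial_vg)g^{-1}-\omega_v\omega_u$ we get
$\partial_u\omega_v-\partial_v\omega_u=[\omega_u,\omega_v]$. Hence, using
(\ref{var}) in the last line,
\begin{align*}
\partial_u\dv{\gamma}{\omega_v}-\partial_v\dv{\gamma}{\omega_u}
&=\dv{tu}{\omega_v}-\dv{tv}{\omega_u}+\dv{\gamma}{[\omega_u,\omega_v]}\\
&=\dv{tu-[\omega_u,\gamma]}{\omega_v}-t\dv{\omega_u}v\\
&=\dv{c_u}{\omega_v}-t\dv{\omega_u}v.
\end{align*}
By Lemma~\ref{trace}, $\dv{\gamma}{\omega_v}$ and $\dv{\gamma}{\omega_u}$ lie in
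$\m$. So does the left-hand side.
\end{proof}

Let $A=\fc\cap\g_K[[t]]$ be the centraliser of $\gamma$ in $\g_K[[t]]$, and let
$A(0)\subset\g_K$ be the space of constant terms of its elements. If
$a=a_0+a_1t+\cdots$ belongs to $A$, the first two coefficients of $[\gamma,a]$
vanish:
\begin{equation}\label{jet}
[\xi,a_0]=0,\qquad[\xi,a_1]=[a_0,x].
\end{equation}

\begin{prop}\label{lift}
We have $\fa=A(0)$ and $\dim_K\fa=\ell$. In particular, $\ind\g^{\xi}=\rk\g$.
\end{prop}

\begin{proof}
The kernel of $\ad\gamma$ has dimension $\ell$ over $L$, hence also over
$K((t))$. So $A$ is a free $K[[t]]$-module of rank $\ell$. Since
$A\cap t\g_K[[t]]=tA$, the space $A(0)\simeq A/tA$ has dimension $\ell$.

We have $B(a_0,\cdot)=\dv{[x,a_0]}{\cdot}$ and
$(\g^{\xi}_K)^{\perp}=[\xi,\g_K]$. So an element $a_0$ of $\g_K$ lies in $\fa$
if and only if (\ref{jet}) holds for some $a_1\in\g_K$. In particular
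$A(0)\subset\fa$.

Conversely, let $a_0$ and $a_1$ satisfy (\ref{jet}), and put
$u=[a_1,x]\in\g_K$. Then
$$[a_0+ta_1,\gamma]=t^2u.$$
Thus $u\in[\g_L,\gamma]$, and (\ref{var}) gives $c_u=0$ and
$[\omega_u,\gamma]=tu$. By Lemma~\ref{pole}, $t\dv{\omega_u}v\in\m$ for all
$v\in\g$. Hence $\omega_u^{\flat}\in\g_K[[t]]$ by (\ref{round}), and
$[\omega_u^{\flat},\gamma]=tu$ by (\ref{flat}). It follows that
$$a_0+ta_1-t\,\omega_u^{\flat}$$
is an element of $A$ with constant term $a_0$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}.}

It remains to show that $\fs=\fa$. For this we construct an element of $A$ whose
derivative has a prescribed projection on $\fc$.

\begin{lemma}\label{primitive}
For every $v\in\g$ there exists $a\in A$ such that $\dv b{a'}=\dv bv$ for all
$b\in A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{trace}, $\sigma=\sum_{r>0}\sigma_rt^r$ with $\sigma_r\in\h_K$. Put
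$$\tau=\sum_{r>0}\frac{\partial_v\sigma_r}{r}\,t^r\in\h_L,\qquad
p=g\tau g^{-1}\in\fc,\qquad a=p^{\flat}.$$
For $u\in\g$, relation (\ref{var}) gives
$$t\dv pu=\dv p{c_u}=\dv{\tau}{\partial_u\sigma}\in\m.$$
So $a\in\g_K[[t]]$ by (\ref{round}), and $[a,\gamma]=[p,\gamma]^{\flat}=0$ by
(\ref{flat}). Thus $a\in A$.

Since $t\tau'=\partial_v\sigma$, we have $p'=[g'g^{-1},p]+t^{-1}c_v$. An element
$b$ of $A$ commutes with $p$, so it is orthogonal to $[g'g^{-1},p]$. Therefore,
by (\ref{var}),
$$\dv b{p'}=t^{-1}\dv b{c_v}=\dv bv.$$
Applying $\flat$ and using (\ref{flat}), we obtain $\dv b{a'}=\dv bv$.
\end{proof}

\begin{prop}\label{stab}
We have $\fs=\fa$.
\end{prop}

\begin{proof}
Let $y\in\fs$ and $z=[y,\xi]$. We must show that $z=0$. By
Proposition~\ref{norm}, $z\in\z_K\subset\fa$. By Proposition~\ref{lift}, $z$ is
then the constant term of some $b\in A$. Let $v\in\g$, and let
$a=a_0+a_1t+\cdots$ be given by Lemma~\ref{primitive}. Taking constant terms in
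$\dv bv=\dv b{a'}$ and using (\ref{jet}), we find
$$\dv zv=\dv z{a_1}=\dv y{[\xi,a_1]}=\dv y{[a_0,x]}=B(y,a_0).$$
The last term is zero, because $y\in\fs$ and $a_0\in\g^{\xi}_K$. As $v$ is
arbitrary, $z=0$.
\end{proof}

Propositions \ref{lift} and \ref{stab} are the two hypotheses of
Proposition~\ref{reduction}. This proves Theorems \ref{t1} and \ref{t2}.

\rem Let $\{\xi,\rho,\eta\}$ be an $\mathfrak{sl}_2$-triple, $(u_i)$ a basis of
$\g^{\xi}$ and $(z_j)$ a basis of $\z$. Most of \cite{Moreau} is devoted to
showing that the columns of the matrix $([[\eta,z_j],u_i])_{i,j}$ are
independent over the fraction field of the symmetric algebra of $\g^{\xi}$. By
the proof of Proposition~\ref{norm}, the $[\eta,z_j]$ form a basis of $\n$
modulo $\g^{\xi}$. So Proposition~\ref{stab} says that these columns are
independent even modulo the columns of the matrix $([u_j,u_i])_{i,j}$.

\end{document}
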